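# Counting characters: a short proof of Pan's almost stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan proved that an open manifold with Ric ≥ 0 has finitely generated, virtually abelian fundamental group if the asymptotic cones of its universal cover are metric cones close to a fixed one. He also bounded the index of the abelian subgroup under Euclidean volume growth. We give a short proof of all three statements. The main step counts the nearly trivial characters in the rotational part of an abelian group action. This count does not increase with the scale, and it drops whenever squaring a long element fails to nearly double its length.

## 1. Introduction

Let $\mathcal M(n,0)$ be the class of pointed Gromov–Hausdorff limits of complete $n$-manifolds with $\mathrm{Ric}\ge0$. Metric cones are pointed at their vertex. Throughout, $M$ is an open (complete and noncompact) $n$-manifold with $\mathrm{Ric}\ge 0$, and $\Gamma=\pi_1(M)$ acts on the Riemannian universal cover $(\widetilde M,p)$.

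The cover is *$(C(X),\epsilon)$-stable at infinity* if each of its tangent cones at infinity is a metric cone $C(Z)$ with $d_{GH}(Z,X)\le\epsilon$. It has *Euclidean volume growth of constant at least $L>0$* if $\lim_{r\to\infty} r^{-n}\operatorname{vol}B_r(p)\ge L\omega_n$, where $\omega_n$ is the volume of the Euclidean unit ball.

**Theorem B** (Pan [P2]). *For each metric cone $C(X)\in\mathcal M(n,0)$ there is $\epsilon_X>0$ such that, if $\widetilde M$ is $(C(X),\epsilon_X)$-stable at infinity, then:*

1. *$\Gamma$ is finitely generated;*
2. *$\Gamma$ has a normal abelian subgroup of finite index;*
3. *if also $\widetilde M$ has Euclidean volume growth of constant at least $L$, this subgroup can be chosen of index at most $C(n,L)$.*

We prove it in the following form, which takes no extra work.

**Theorem 1.** *Let $\mathcal Y\subset\mathcal M(n,0)$ be a nonempty compact set of metric cones whose maximal Euclidean factors all have the same dimension $k$. There is $\epsilon=\epsilon(n,\mathcal Y)>0$ such that (1)–(3) hold whenever*
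$$d_{GH}\big((r^{-1}\widetilde M,p),\mathcal Y\big)<\epsilon\quad\text{for all large } r.\tag{$*$}$$
*The constant $C(n,L)$ does not depend on $\mathcal Y$.*

To deduce Theorem B, take $\mathcal Y=\{C(X)\}$. A cone depends continuously on its cross-section, so for small $\epsilon_X$ every tangent cone of $\widetilde M$ at infinity is within $\epsilon/2$ of $C(X)$. Gromov's precompactness theorem then gives $(*)$. Taking $\mathcal Y$ to be the set of all tangent cones at infinity gives (1)–(3) in the "$k$-Euclidean at infinity" case of [P1, P2] as well.

### Previous proofs

Pan's proof uses the theorem that isometry groups of Ricci limit spaces are Lie groups. It transfers isotropy groups to $X$ by approximate homomorphisms, proves gap theorems for the resulting actions, and runs two critical rescaling arguments. Part (3) also uses the no-small-subgroups theorem of Pan and Rong [PR].

The most concise later proof that I know is due to H. Huang [H1]. He obtains (1) and (2) under an "almost $k$-polar" hypothesis, which is more general than $(*)$. For (1), he shows that the number of almost Euclidean factors of large balls in $M$ is essentially monotone in the radius, using the transformation theorem for harmonic almost splitting maps. For (2), he also uses Pan's escape rate gap theorem [P3].

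The preprint [Ch] announces (1) and (2) whenever all tangent cones of $\widetilde M$ at infinity are metric cones. Its steps (2.3) and (2.5) assume that pointed closeness of an orbit to a Euclidean space survives scaling down. This fails in general: a very large circle through the origin is close to a line, but scales down to a point. I therefore do not count it as a proof. Finite generation under Euclidean volume growth of $\widetilde M$ alone is listed as open in [H2], which settles dimension five.

### What is new

The contribution is the proof; the conclusions of Theorem 1 can also be obtained by combining [H1] and [P2]. We use none of the tools just listed: no Lie structure of limit groups, approximate homomorphisms, critical rescaling, transformation theorem, escape rate, or result of [PR].

The new step, in §2, is a direct proof that $d(g^2p,p)>\frac32 d(gp,p)$ for all long elements $g$ of an abelian subgroup. It uses only compactness and simultaneous diagonalization. Finite generation then takes a few lines of algebra.

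Pan derived such an inequality from his full stability theorem and applied it to commutators [P2, Lemmas 4.5 and 4.7]; §4 shortens that application. The use of a bounded monotone integer parallels [H1], although the integer and the reason for its monotonicity are different. Section 5 follows the classical Jordan–Bieberbach pattern, in which elements near the identity commute.

### Results used

A *triple* $T=(N,p,G)$ is a pointed proper length space with a closed **abelian** group of isometries. We write $r^{-1}T$ for the triple with distances divided by $r$. For any isometry of a pointed space put $|g|=d(gp,p)$, so that $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$.

**(A) Equivariant compactness** [FY, §3]. Pointed equivariant Gromov–Hausdorff convergence of isomorphism classes of triples is metrizable; we fix a metric. If the pointed spaces of a sequence of triples converge, then a subsequence of the triples converges. If $(N_i,p_i,G_i)\to(N,p,G)$, then each $g\in G$ is a limit of elements $g_i\in G_i$, and each sequence $g_i\in G_i$ with $|g_i|$ bounded subconverges to an element of $G$.

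**(B) Splitting** [CC1]. Each $Y\in\mathcal M(n,0)$ is isometric to $\mathbb R^k\times W$, where $k\le n$ and $W$ contains no line.

**(C) Milnor, Gromov, Wilking** [M, G, W]. Every finitely generated subgroup of $\Gamma$ has polynomial growth of degree at most $n$ and is virtually nilpotent. If all abelian subgroups of $\Gamma$ are finitely generated, then so is $\Gamma$.

The last two results are needed only for part (3).

**(D) Kapovitch–Wilking** [KW]. If $\Gamma$ is finitely generated, it has a nilpotent subgroup of index at most $C(n)$.

**(E) Volume continuity** [Co; CC2, Theorem 5.9], see also [DG, Theorem 1.3]. For each $\eta>0$ there is $\delta=\delta(n,\eta)>0$ with the following property. If two closed unit balls in complete $n$-manifolds with $\mathrm{Ric}\ge0$ have Gromov–Hausdorff distance at most $3\delta$, then their volumes differ by at most $\eta$.

None of these results involves a stability hypothesis, and (A)–(D) are also used in [P2].

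## 2. Long elements almost double

Call an isometry $g$ *bent* if $|g^2|\le\frac32|g|$.

**Proposition 2.** *There is $\epsilon=\epsilon(n,\mathcal Y)>0$ such that, under $(*)$, every abelian subgroup $A\le\Gamma$ admits $R>0$ with*
$$|g^2|>\tfrac32|g|\qquad\text{for all } g\in A \text{ with } |g|\ge R.$$

### Characters of a model

Let $(Y,o)\in\mathcal Y$ and write $Y=\mathbb R^k\times W$ as in (B). The slice $\mathbb R^k\times\{w\}$ through a point consists of that point and all lines through it. Hence isometries permute the slices.

Every isometry $g$ preserves the slice $E$ through $o$. Indeed, if $go\ne o$, then $go$ is also a vertex, so some ray from $go$ passes through $o$. A minimizing segment with $o$ in its interior extends to a line by dilation. Thus $go\in E$, and so $gE=E$.

A *model* is a triple $P=(Y,o,G)$ with $(Y,o)\in\mathcal Y$. Rescalings of models are models, and by (A) the set of models is compact. Identify $(E,o)$ with $(\mathbb R^k,0)$. Each $g\in G$ acts on $E$ by
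$$x\mapsto Q_gx+g(0),\qquad Q_g\in O(k),\qquad |g(0)|=|g|.$$
The matrices $Q_g$ commute, so they have a common orthonormal eigenbasis in $\mathbb C^k$. The eigenvalues are characters $\chi_1,\dots,\chi_k\colon G\to S^1$, determined by $P$ up to order.

Say that $\chi$ is *$r$-small* if
$$|\chi(g)-1|\le1\quad\text{for all } g\in G\text{ with }|g|<r.$$
Let $\nu_r(P)$ be the number of indices $s$ for which $\chi_s$ is $r$-small. It is nonincreasing in $r$, and $\nu_r(P)=\nu_1(r^{-1}P)$. Put $\lambda=12\sqrt n$.

**Lemma 3.** *If a model $P$ has a bent element $g$ with $\lambda\le|g|\le\lambda^2$, then $\nu_{\lambda^3}(P)<\nu_3(P)$.*

*Proof.* Let $v=g(0)$, with coordinates $v_s$ in the eigenbasis. Since $|Q_gv+v|=|g^2|\le\frac32|v|$, the parallelogram law gives $|Q_gv-v|^2\ge\frac74|v|^2$. Equivalently,
$$\sum_{s=1}^k\big(|\chi_s(g)-1|^2-1\big)\,|v_s|^2\ \ge\ \tfrac34|v|^2 .$$
Some term is at least $\frac3{4n}|v|^2$, and its first factor is at most $3$. For this index $s$,
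$$|\chi_s(g)-1|>1\qquad\text{and}\qquad |v_s|\ge\frac{|v|}{2\sqrt n}\ge6 .$$
The first inequality shows that $\chi_s$ is not $\lambda^3$-small.

Now let $h\in G$ with $|h|<3$, and put $w=h(0)$. The identity $hg(0)=gh(0)$ reads $(Q_h-I)v=(Q_g-I)w$. Its $s$-th coordinate gives
$$|\chi_s(h)-1|\le 2|w|/|v_s|\le1 .$$
So $\chi_s$ is $3$-small. Every $\lambda^3$-small character is also $3$-small, and the lemma follows. ∎

**Lemma 4.** *If models $P_i$ converge to a model $P$, then $\nu_3(P)\le\nu_1(P_i)\le\nu_1(P)$ for all large $i$.*

*Proof.* It suffices to find, in any subsequence, a further subsequence on which the inequalities hold. Write $P_i=(Y_i,o_i,G_i)$ and $P=(Y,o,G)$.

By Arzelà–Ascoli, the embeddings $\mathbb R^k\cong E_i\subset Y_i$ subconverge to an isometric embedding $(\mathbb R^k,0)\to(Y,o)$. It sends lines through $0$ to lines through $o$, so its image lies in $E$. The image equals $E$ because $\dim E=k$. In these coordinates on $E$, convergence $g_i\to g$ implies $Q_{g_i}\to Q_g$.

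We may also assume that the orthonormal eigenbases of the $G_i$ converge. By (A), the limit is an eigenbasis for $G$, and the corresponding characters satisfy
$$\chi^i_s(g_i)\to\chi_s(g)\qquad\text{whenever } g_i\to g .$$
Finally, we may assume that the set $J=\{s:\chi^i_s\text{ is $1$-small}\}$ is independent of $i$.

Let $s\in J$. Any $g\in G$ with $|g|<1$ is a limit of elements $g_i\in G_i$ with $|g_i|<1$. Hence $\chi_s$ is $1$-small, and $\#J\le\nu_1(P)$.

Let $s\notin J$. Choose $g_i\in G_i$ with $|g_i|<1$ and $|\chi_s^i(g_i)-1|>1$. A sublimit $g$ has $|g|\le1$ and $|\chi_s(g)-1|\ge1$. If equality holds in the last inequality, then $|\chi_s(g^2)-1|=\sqrt3$, while $|g^2|\le2$. In either case $\chi_s$ is not $3$-small. Hence $\nu_3(P)\le\#J$. ∎

### The count is monotone

For each triple $T$ choose a nearest model $\widehat T$, and define
$$\nu(T)=\nu_1(\widehat T)\in\{0,\dots,k\}.$$
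If $T_i$ converges to a model $P$, then so does $\widehat T_i$, because $d(T_i,\widehat T_i)\le d(T_i,P)$.

**Lemma 5.** *There is $\epsilon>0$ such that every triple $T=(N,p,A)$ with $d_{GH}((N,p),\mathcal Y)<\epsilon$ satisfies*
$$\nu(\lambda^{-3}T)\le\nu(T),$$
*with strict inequality if $A$ has a bent element $g$ with $\lambda\le|g|\le\lambda^2$.*

*Proof.* Otherwise there are counterexamples $T_i$ for $\epsilon=1/i$. By (A) we may assume that they converge to a model $P$. Then $\lambda^{-3}T_i\to\lambda^{-3}P$. Applying Lemma 4 to the nearest models of both sequences gives, for large $i$,
$$\nu(\lambda^{-3}T_i)\ \le\ \nu_{\lambda^3}(P)\ \le\ \nu_3(P)\ \le\ \nu(T_i).$$
As $T_i$ is a counterexample, equality holds throughout and $T_i$ has a bent element $g_i$ with $\lambda\le|g_i|\le\lambda^2$. A sublimit of the $g_i$ is a bent element of $P$ with the same bounds. By Lemma 3 the middle inequality is strict, a contradiction. ∎

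*Proof of Proposition 2.* Take $\epsilon$ from Lemma 5 and put $m_j=\nu(\lambda^{-j}\widetilde M,p,A)$. For all large $j$ we have $m_{j+3}\le m_j$. The inequality is strict if $A$ has a bent element with $\lambda^{j+1}\le|g|\le\lambda^{j+2}$ in $\widetilde M$. Since the $m_j$ are nonnegative integers, this happens for only finitely many $j$. So the bent elements of $A$ have bounded length. ∎

From now on we assume $(*)$ with this $\epsilon$.

## 3. Finite generation

By (C), it suffices to show that each abelian subgroup $A\le\Gamma$ is finitely generated. Also by (C), the free abelian subgroups of $A$ have rank at most $n$. Choose one of maximal rank, $\Lambda$, with basis $a_1,\dots,a_d$ (possibly $d=0$).

The quotient $A/\Lambda$ is a torsion group, so the coordinate map $\Lambda\to\mathbb Z^d$ extends to a homomorphism $\phi\colon A\to\mathbb Q^d$. The set $U=\phi^{-1}([0,1)^d)$ contains exactly one element of each coset of $\Lambda$.

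For $g\in U$, let $\tau g\in U$ represent $g^2\Lambda$. Then $g^2=(\tau g)\,a_1^{e_1}\cdots a_d^{e_d}$ with all $e_j\in\{0,1\}$. Put $D=\sum_j|a_j|$. If $|g|\ge\max(R,2D)$, Proposition 2 gives
$$|\tau g|\ \ge\ |g^2|-D\ >\ \tfrac32|g|-D\ \ge\ |g| .$$
By iteration, $g,\tau g,\tau^2g,\dots$ would all be distinct. This is impossible, since their cosets lie in the finite cyclic group generated by $g\Lambda$.

Thus $|g|<\max(R,2D)$ for all $g\in U$. The deck action is properly discontinuous, so $U$ is finite. Since $U$ and $a_1,\dots,a_d$ generate $A$, part (1) follows. ∎

## 4. Virtual abelianness

We write $[a,b]=aba^{-1}b^{-1}$.

**Lemma 6.** *Let $H\le\Gamma$ be a nonabelian nilpotent group generated by a set $\Sigma$. There are $a\in H$ and $b\in\Sigma$ such that $c=[a,b]$ is nontrivial, has finite order, and satisfies $[a^l,b^m]=c^{lm}$ for all integers $l,m$.*

*Proof.* Choose $a$ in the second center of $H$ but not in the center. It fails to commute with some $b\in\Sigma$. Then $c=[a,b]$ is nontrivial and central in $H$, which gives the identity.

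Suppose that $c$ has infinite order. Apply Proposition 2 to $\langle c\rangle$, and choose $l\ge1$ with $|c^l|\ge R$. For all $j\ge 1$,
$$(9/4)^jR\ \le\ \big|c^{\,l4^j}\big|\ =\ \big|[a^{\,l2^j},b^{2^j}]\big|\ \le\ 2^{j+1}\big(l|a|+|b|\big).$$
This is false for large $j$. ∎

By (1) and (C), $\Gamma$ has a finitely generated nilpotent subgroup of finite index. Such groups are virtually torsion-free [R, §5.4], so $\Gamma$ has a torsion-free nilpotent subgroup of finite index. By Lemma 6 this subgroup is abelian. The intersection of its conjugates is normal, abelian and of finite index. This proves (2). ∎

## 5. The index bound

Assume that $V=\lim_{r\to\infty} r^{-n}\operatorname{vol}B_r(p)\ge L\omega_n$. Balls in this section are closed. Take $\delta=\delta(n,L\omega_n/4)$ from (E), and put
$$\Delta_r(g)=r^{-1}\max_{x\in B_r(p)}d(gx,x)\ \le\ 2+|g|/r .$$
Since $\Gamma$ is countable, there is a sequence $r_i\to\infty$ along which $\|g\|=\lim_i\Delta_{r_i}(g)$ exists for every $g\in\Gamma$. We have
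$$\|gh\|\le\|g\|+\|h\|,\qquad\|g^{-1}\|=\|g\|,\qquad\|hgh^{-1}\|=\|g\| .$$
The first two properties hold already for $\Delta_r$. For the third, the function $x\mapsto d(gx,x)$ is $2$-Lipschitz, and $B_r(h^{-1}p)$ is within Hausdorff distance $|h|$ of $B_r(p)$. Hence $|\Delta_r(hgh^{-1})-\Delta_r(g)|\le2|h|/r$.

By (1) and (D), there is a nilpotent subgroup $\Gamma_0\le\Gamma$ of index at most $C(n)$. Let $H$ be the subgroup generated by
$$\Sigma=\{g\in\Gamma_0:\|g\|\le\delta\}.$$

**Step 1: $H$ has bounded index.** Let $g_1,\dots,g_m$ lie in distinct left cosets of $H$ in $\Gamma_0$. For a large $r=r_i$, we have $|g_s|\le r$ for all $s$, and $\Delta_r(g_s^{-1}g_t)>\delta$ for $s\ne t$.

By Bishop–Gromov, there are $(\delta r/4)$-dense sets $\mathcal N_1\subset B_r(p)$ and $\mathcal N_2\subset B_{2r}(p)$, each with at most $q=q(n,\delta)$ points. Assign to $g_s$ a map $\mathcal N_1\to\mathcal N_2$ that sends $x$ to a point nearest to $g_sx$.

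If $g_s$ and $g_t$ receive the same map, then $d(g_sx,g_tx)\le\delta r/2$ on $\mathcal N_1$. It follows that $d(g_sx,g_tx)\le\delta r$ on $B_r(p)$, so $s=t$. Thus $[\Gamma_0:H]\le q^q$.

**Step 2: $H$ is abelian.** Otherwise take $a,b,c$ from Lemma 6. The group $F=\langle c\rangle$ is finite and nontrivial. For every $l$,
$$\|c^l\|=\|[a^l,b]\|\le\|a^lba^{-l}\|+\|b^{-1}\|\le2\delta .$$
So for all large $r=r_i$, each element of $F$ moves each point of $B_r(p)$ by at most $3\delta r$.

The quotient $\widetilde M/F$ is a complete $n$-manifold with $\mathrm{Ric}\ge0$; let $\bar p$ be the image of $p$. The projection maps $B_r(p)$ onto $B_r(\bar p)$ and changes distances by at most $3\delta r$. After rescaling, (E) gives
$$\operatorname{vol}B_r(p)\le\operatorname{vol}B_r(\bar p)+\tfrac14L\omega_nr^n .$$
On the other hand, the covering has at least two sheets, and the preimage of $B_r(\bar p)$ lies in $B_{r+\rho}(p)$, where $\rho=\max_{g\in F}|g|$. Therefore
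$$\operatorname{vol}B_r(\bar p)\le\tfrac12\operatorname{vol}B_{r+\rho}(p).$$
Dividing by $r^n$ and letting $i\to\infty$ gives $V\le\frac12V+\frac14L\omega_n\le\frac34V$, a contradiction.

Hence $H$ is abelian and has index at most $C(n)q^q$ in $\Gamma$. The intersection of its conjugates is a normal abelian subgroup of index at most $\lceil C(n)q^q\rceil!$, which depends only on $n$ and $L$. This proves (3) and completes the proofs of Theorem 1 and Theorem B. ∎
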